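# Optimal Point-Based Solution of Partially Observable Stochastic Games with Neural Perception Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-sided neuro-symbolic partially observable stochastic games (NS-POSGs) model an agent that sees a continuous environment through a neural classifier and faces a fully informed opponent. Yan et al. proposed the algorithm NS-HSVI for these games and stated that it terminates with an $\varepsilon$-approximation of the value. Their theorem gives no rate, and assumes determinacy and a piecewise constant structure. We show that NS-HSVI can run forever from an atomless belief. We then give a point-based algorithm that needs neither assumption and whose number of updates is independent of the state space. Let $K$ be the number of action-observation pairs per step, $\beta$ the discount factor and $\kappa=\log K/\log(1/\beta)$. If $\kappa>2$, the algorithm makes $O(\varepsilon^{-\kappa})$ updates, which is optimal. For every discount factor, the bounds it returns have the optimal size $O(\varepsilon^{-\kappa})$. We also show that some restriction on $\kappa$ is needed for the running cost to be of this order.

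## 1 Introduction

In a one-sided partially observable stochastic game (POSG), one agent acts on partial observations and its opponent knows the whole history. Yan, Santos, Norman, Parker and Kwiatkowska [1] introduced one-sided NS-POSGs, in which a neural network produces the observations from a continuous environment. Their solution method, NS-HSVI, is a variant of heuristic search value iteration (HSVI). It refines lower and upper bounds on the value by updates at selected beliefs. Their main theorem [1, Theorem 4] states that, from any initial belief, the two bounds come within $\varepsilon$ of each other after finitely many updates.

For a single agent, Smith and Simmons [2] showed that HSVI needs $O(\varepsilon^{-\kappa}\log(1/\varepsilon))$ updates, whatever the number of states. The reason is that a belief has at most $K$ successors. In a game it has a continuum of successors, because they depend on the opponent's stage strategy. Termination proofs for games [1,3,4] therefore appeal to compactness of the belief space. For finite models this leads to covering numbers that are exponential in the number of states. For continuous models, the belief space is not compact in the relevant metric.

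In this paper, we show that the single-agent exponent can nevertheless be attained in games, on arbitrary state spaces.

**Contributions.** Constants in this summary depend only on $K$, $\beta$ and the range of the rewards.

1. Theorem 4 of [1] fails as stated. There is a game satisfying its assumptions on which NS-HSVI does not terminate, however ties are broken (Theorem 1).
2. A new algorithm, *lazy value iteration* (NS-LVI), solves every measurable one-sided POSG with finitely many actions and observations. It solves no linear programs. It makes $O(\varepsilon^{-\max\{\kappa,2\}})$ updates, with an extra factor $\log^3(1/\varepsilon)$ if $\kappa=2$, and returns bounds of size $O(\varepsilon^{-\kappa})$ (Theorem 2).
3. The exponent $\kappa$ cannot be lowered, for any discount factor. This holds for point-based bounds (Theorem 3) and for any method that outputs a strategy (Theorem 4).
4. If $\kappa<1/13$, no algorithm that accesses the initial belief through approximate integrals can approximate the value with $O(\varepsilon^{-\kappa})$ of them (Theorem 5).

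The condition $\kappa>2$ is equivalent to $K\beta^2>1$. It holds whenever $K\ge4$ and $\beta>1/2$, and in all the experiments of [1].

**Related work.** HSVI for finite one-sided POSGs is due to Horák et al. [3]. It has been extended to constrained strategy sets [5], and the bounds of [1] have been used for online play [6]. Point-based methods for finite two-sided games appear in [4,7]. Becker and Sunberg [8] give probabilistic guarantees for particle approximations of finite-horizon games, with no direct dependence on the number of states. Our bounds are deterministic.

For finite models, a bound polynomial in $1/\varepsilon$, with a larger exponent, follows by truncating the game and solving its sequence form [9]. Our algorithm also uses tools from extensive-form games: regret matching [10], the counterfactual decomposition of regret [11], and learning against a best-responding opponent [12].

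The closest method is Lazy-CFR of Zhou et al. [13], from which we take the idea of updating a node only after enough probability has reached it. It uses one threshold for all nodes. Its stated cost, for finite games, is about the number of information sets times $\varepsilon^{-2}$, which here corresponds to the exponent $\kappa+2$. We accumulate measures on the state space and use thresholds that grow geometrically with depth. The exponent $\max\{\kappa,2\}$ also occurs in single-agent open-loop planning [14]. Theorem 5 is in the spirit of lower bounds for optimisation from communication complexity [15] and from random matrices [16].

## 2 Background

**One-sided POSGs.** A one-sided POSG consists of:

- a measurable state space $S$ and finite action sets $A_1,A_2$;
- a measurable map $\mathit{obs}$ from $S$ to a finite set $O$;
- a transition kernel $\delta$ from $S\times A_1\times A_2$ to $S$;
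- a bounded measurable reward $r(s,a,a_2)$ and a discount factor $\beta\in(0,1)$.

The agents move simultaneously and use measurable behaviour strategies. Agent $\mathsf{Ag}_1$ sees its own actions and the observations. Agent $\mathsf{Ag}_2$ sees the states and all past actions. A *belief* is a probability measure on one of the sets $S_o=\mathit{obs}^{-1}(o)$.

A *one-sided NS-POSG* is the special case in which a state consists of a local state, a percept and a point of a Euclidean environment $S_E$. A classifier computes the percept, transitions are finitely branching, and $\mathsf{Ag}_1$ observes the local state and the percept.

In [1] the value is assumed to exist. In addition, Assumption 1 of [1] asks that the environment follow a finite mixture of piecewise continuous maps, and that each finite partition into connected regions have a finite *pre-image partition*. On each region of the latter, the rewards and the probabilities of entering the given regions are constant. Our algorithm uses none of these conditions.

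**Objectives and values.** $\mathsf{Ag}_1$ maximises the expected discounted reward and $\mathsf{Ag}_2$ minimises it. When the sup-inf and inf-sup from a belief $b$ agree, we denote them by $V^\star(b)$. A strategy is *$\varepsilon$-optimal* if it guarantees $V^\star(b)$ up to $\varepsilon$. Let
$$L=\frac{\inf r}{1-\beta},\qquad U=\frac{\sup r}{1-\beta},\qquad \Delta=U-L .$$
Let $m=|A_1|\ge2$. Let $q\le|O|$ bound the number of observations that can follow a given observation and action of $\mathsf{Ag}_1$. Put $K=mq$ and $\kappa=\log K/\log(1/\beta)$.

**Belief updates and backups.** For a finite measure $\nu$, write $\|\nu\|=\nu(S)$ and $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. A stage strategy is a distribution $u$ on $A_1$ for $\mathsf{Ag}_1$, and a kernel $v(a_2\mid s)$ for $\mathsf{Ag}_2$. Let $r_{a,v}(s)=\sum_{a_2}v(a_2\mid s)r(s,a,a_2)$. The unnormalised *belief update* is
$$\nu^{a,v,o}(E)=\int\sum_{a_2}v(a_2\mid s)\,\delta(s,a,a_2)(E\cap S_o)\,\nu(ds).$$
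Thus $\sum_o\|\nu^{a,v,o}\|=\|\nu\|$. The *backup* of $u$ and a family $\bar\alpha=(\alpha^{a,o})$ of measurable functions $S\to[L,U]$ is
$$f_{u,\bar\alpha}(s)=\min_{a_2}\sum_a u(a)\Big(r(s,a,a_2)+\beta\int\alpha^{a,\mathit{obs}(s')}(s')\,\delta(s,a,a_2)(ds')\Big).\tag{1}$$
It again takes values in $[L,U]$. The *greedy* stage strategy plays the first minimiser in (1), and is measurable.

We extend a function $V$ of beliefs by $V(\nu)=\|\nu\|V(\nu/\|\nu\|)$ and $V(0)=0$. The minimax operator is
$$[TV](b)=\sup_u\inf_v\sum_a u(a)\Big(\langle r_{a,v},b\rangle+\beta\sum_oV(b^{a,v,o})\Big).$$

**Lower and upper bound functions.** As in [1], a finite set $\Gamma$ of functions and a finite list $\Upsilon$ of belief-value points $(b_i,y_i)$ define
$$V_{lb}^\Gamma(b)=\max_{\alpha\in\Gamma}\langle\alpha,b\rangle,\qquad V_{ub}^\Upsilon(b)=\min_\lambda\Big(\sum_i\lambda_iy_i+\Delta\,\mathrm{TV}\big(b,\textstyle\sum_i\lambda_ib_i\big)\Big).$$
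Here $\mathrm{TV}$ is the total variation distance. The vector $\lambda$ ranges over distributions on the points with the same observation as $b$, and $\min\varnothing=\infty$. If $\sup\varphi-\inf\varphi\le\Delta$, then the definition gives
$$y_i\ge\langle\varphi,b_i\rangle\text{ for all these points}\quad\Longrightarrow\quad V_{ub}^\Upsilon(b)\ge\langle\varphi,b\rangle.\tag{2}$$

**Definition 1 (Point-based list).** Let $\widehat V^\Upsilon=\min\{U,V_{ub}^\Upsilon\}$, and let $\Upsilon_{<i}$ consist of the points before the $i$th. The list $\Upsilon$ is *point-based* if $y_i\ge\min\{U,[T\widehat V^{\Upsilon_{<i}}](b_i)\}$ for every $i$.

Any method that starts from the bound $U$ and applies the upper bound updates of [1,3] produces such a list, however it selects the beliefs.

## 3 Non-Termination of One-Sided NS-HSVI

**The algorithm of [1].** NS-HSVI starts trials at $b^{init}$ while the gap there exceeds $\varepsilon$. At a belief $b$ of depth $t$, a trial does the following.

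1. It computes minimax profiles $(u^{lb},v^{lb})$ and $(u^{ub},v^{ub})$ of the stage games $[TV_{lb}^\Gamma](b)$ and $[TV_{ub}^\Upsilon](b)$.
2. It *updates* at $b$. The point $(b,[TV_{ub}^\Upsilon](b))$ is added to $\Upsilon$. A backup $f_{u,\bar\alpha}$ that maximises $\langle f_{u,\bar\alpha},b\rangle$, with all $\alpha^{a,o}$ in the convex hull of $\Gamma$, is added to $\Gamma$. It is first reset to $L$ on the connected perception regions of probability zero.
3. It selects $(a,o)$ to maximise the weighted excess
$$u^{ub}(a)\,\|b^{a,v^{lb},o}\|\,\big(V_{ub}^\Upsilon(b')-V_{lb}^\Gamma(b')-\varepsilon_{t+1}\big),$$
where $b'$ is $b^{a,v^{lb},o}$ normalised. If this is positive, it recurses at $b'$ and then updates at $b$ again.

Of the thresholds we use only that $0<\varepsilon_1\le\varepsilon/\beta$.

Initially, $\Gamma$ consists of the constant $L$ or of the guarantee of the uniform strategy. The list $\Upsilon$ has a point for each observation. Each initial point either has value $U$, or is a Dirac belief with a value between $V^\star$ and $U$. This covers constant initial bounds and the initialisation of [3] at finitely many states.

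**The example.** Let $\beta=1/2$ and $S_E=[0,1]$. There is one percept and there are three local states $0,1,2$. Let $A_1=\{1,-1\}$ and $A_2=\{\mathit{keep},\mathit{flip}\}$. Let $D(x)=2x-\mathbf 1[x\ge1/2]$, and let $x_k=\mathbf 1[D^{k-1}(x)\ge1/2]$ be the $k$th binary digit of $x$.

| Local state | Next local state | Next environment state $x'$ | Reward |
|---|---|---|---|
| 0 | 1 with probability $9/10$, otherwise 2 | $x$ under *keep*, $1-x$ under *flip* | $20-\frac9{20}x'_1$ |
| 1 | 1 | $D(x)$ | $a\,(1+x_1-x_2/2)$ |
| 2 | 2 | $x$ | $0$ |

The initial belief has local state $0$ and uniformly distributed $x$.

**Theorem 1 (Non-termination).** *This game has a value and satisfies Assumption 1 of [1]. For $\varepsilon=1$, no execution of NS-HSVI on it terminates.*

Proofs of all results are in Appendix A. In the example, each trial makes $\mathsf{Ag}_2$ condition on a new digit of $x$. The resulting belief is far from all stored ones, so the search never turns to local state $2$.

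The termination proof in [1] uses total boundedness of the space of beliefs on $S_E$, which is false in total variation when $S_E$ is infinite. This objection does not concern the particle beliefs in the experiments of [1], from which only finitely many states are reachable at bounded depth.

## 4 Lazy Value Iteration for One-Sided POSGs

Fix $0<\varepsilon<\Delta$. Let $H$ be the least integer with $\beta^{H-1}\Delta\le\varepsilon$, and put
$$\rho=\sqrt{\min\{2,K\beta^2\}},\qquad\gamma=m/\rho\ge\sqrt2,\qquad\Lambda=\min\{H,\,1/|\rho-1|\}.$$

### 4.1 Lower and Upper Bound Representations

We work on the tree of action-observation histories $h$ of $\mathsf{Ag}_1$ of length $|h|\le H$. The root is $\varnothing$, and the children of $h$ are the histories $hao$. A node stores:

- a *pending* measure $\nu_h$ and a *processed* measure $\mu_h$;
- a stage strategy $u_h$ and a function $\alpha_h$;
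- cumulative rewards $C_h\in\mathbb R^{A_1}$, regrets $R_h\in\mathbb R^{A_1}$ and a number $Y_h$.

We write $\bar\alpha_h=(\alpha_{hao})_{a,o}$ and $W_h=Y_h+U\|\nu_h\|$.

Initially $\nu_h,\mu_h,C_h,R_h,Y_h$ are zero and $u_h$ is uniform. We set $\alpha_h=L$ at depth $H$ and $\alpha_h=f_{u_h,\bar\alpha_h}$ above it. These functions depend only on the depth, so initialisation takes $H$ backups. A node is created only when it first receives mass.

### 4.2 One-Sided NS-LVI

Each trial adds one copy of $b^{init}$ at the root. A node of depth $t$ is visited only when its pending mass reaches $\gamma^t$. The successor beliefs produced by many stage strategies of $\mathsf{Ag}_2$ are therefore added together and handled by one update. They need not be close to each other.

**Algorithm 1 (NS-LVI).**

1. Set $n\leftarrow0$ and $\ell\leftarrow-\infty$.
2. If $\langle\alpha_\varnothing,b^{init}\rangle>\ell$, set $\ell$ to this number and save the current family $(u_h,\alpha_h)_h$.
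3. Set $n\leftarrow n+1$ and $\nu_\varnothing\leftarrow b^{init}$, and call $\mathit{Visit}(\varnothing)$.
4. Stop if $Y_\varnothing/n-\ell\le\varepsilon$. Otherwise return to line 2.

*Procedure $\mathit{Visit}(h)$:*

5. Take the *batch* $\nu\leftarrow\nu_h$. Set $\mu_h\leftarrow\mu_h+\nu$ and $\nu_h\leftarrow0$.
6. Let $v$ be greedy for $(u_h,\bar\alpha_h)$. For each $a$, set $g(a)\leftarrow\langle r_{a,v},\nu\rangle+\beta\sum_o\langle\alpha_{hao},\nu^{a,v,o}\rangle$.
7. For each $a$, add $\langle r_{a,v},\nu\rangle$ to $C_h(a)$ and add $g(a)-u_h\cdot g$ to $R_h(a)$. For each $(a,o)$, add $\nu^{a,v,o}$ to $\nu_{hao}$.
8. Call $\mathit{Visit}(h')$ for each child $h'$ with $|h'|<H$ and $\|\nu_{h'}\|\ge\gamma^{|h'|}$.
9. Set $u_h$ proportional to the positive part $R_h^+$, or uniform if $R_h^+=0$. Set $\alpha_h\leftarrow f_{u_h,\bar\alpha_h}$.
10. Set $Y_h\leftarrow\max_a\big(C_h(a)+\beta\sum_oW_{hao}\big)$.

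Each function keeps pointers to the data from which it was built, so saving in line 2 costs one pointer. The output $\Gamma$ is the set of functions saved last. The output $\Upsilon$ consists of the points
$$\big(\mu_h/\|\mu_h\|,\ Y_h/\|\mu_h\|\big)\qquad\text{and}\qquad\big(\nu_h/\|\nu_h\|,\ U\big),$$
taken over the non-zero measures and listed by decreasing depth.

**Lemma 1 (Lower and upper bounds).** *The following hold between trials.*

*(a) From node $h$ and state $s$, the stage strategies $(u_{h'})$ guarantee $\mathsf{Ag}_1$ at least $\alpha_h(s)$.*

*(b) The stored batches determine a strategy of $\mathsf{Ag}_2$ that concedes at most $Y_h/\|\mu_h\|$ from node $h$ and belief $\mu_h/\|\mu_h\|$, whenever $\mu_h\ne0$.*

*(c) The list $\Upsilon$ is point-based.*

**Lemma 2 (Gap and number of visits).** *After $n$ trials, there have been at most $n\sum_{t<H}\rho^t$ visits, and*
$$\frac{Y_\varnothing}{n}-\ell\ \le\ \Delta\beta^H+3\Delta\sqrt{\frac mn}\ \sum_{t<H}\Big(\frac{K\beta^2}{\rho}\Big)^{t/2}.$$

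When $K\beta^2>1$, both sums are dominated by their last terms. This gives our main result.

**Theorem 2 (One-sided NS-LVI).** *Every one-sided POSG has a value. For every belief $b^{init}$ and $0<\varepsilon<\Delta$, Algorithm 1 terminates after at most*
$$\frac{128\,mK\Lambda^3}{(1-\beta)^2}\Big(\frac\Delta\varepsilon\Big)^{\max\{\kappa,2\}}$$
*visits. It yields $\varepsilon$-optimal strategies from $b^{init}$ for both agents. The sets $\Gamma$ and $\Upsilon$ have at most $3K^2(\Delta/\varepsilon)^\kappa$ elements each, and*
$$V_{lb}^\Gamma\le V^\star\le V_{ub}^\Upsilon,\qquad V_{ub}^\Upsilon(b^{init})-V_{lb}^\Gamma(b^{init})\le\varepsilon .$$

The factor $\Lambda$ is bounded independently of $\varepsilon$ unless $\kappa=2$, and $\Lambda<5/2$ if $K\beta^2\ge2$. The bound does not involve $S$, $A_2$, the initial belief or the size of the perception network.

### 4.3 Belief Representation and Computations

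A visit uses one backup and $O(K)$ belief updates, additions of measures and integrals. Theorem 2 counts these operations, whose individual cost depends on the representation.

Under Assumption 1 of [1], backups preserve piecewise constant functions, so the region-based backup of [1] can be used. Particle beliefs remain finitely supported. For a finite game with $\tau$ non-zero transition probabilities, a visit takes $O(K\tau)$ arithmetic operations. For fixed $K,\beta,\Delta$ with $\kappa>2$, the total is then $O(\tau\varepsilon^{-\kappa})$, which is linear in the size of the model.

To keep the practical benefits of heuristic search, one can alternate visits with updates of NS-HSVI and stop when either method does. This at most doubles the number of updates.

## 5 Optimality of the Bounds

The first result matches the size of $\Upsilon$ in Theorem 2 for every $\beta$. For $\kappa>2$ it also matches the number of visits. When $K\beta^2\ge2$, the remaining factor is polynomial in $K$ and $1/(1-\beta)$.

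**Theorem 3 (Number of belief points).** *For all $m\ge2$, $q\ge1$ and $\beta\in(0,1)$, there are a one-sided NS-POSG with these parameters and a Dirac belief $b^{init}$ with the following property. For every $0<\varepsilon<\Delta$, each point-based list with $\widehat V^\Upsilon(b^{init})\le V^\star(b^{init})+\varepsilon$ has at least $(1-\beta)^2K^{-3}(\Delta/\varepsilon)^\kappa$ points.*

The next two results do not depend on how bounds are represented or initialised. An *integration algorithm* is a possibly randomised algorithm that knows the game, but learns about $b^{init}$ only through queries. A query is a measurable function $\varphi:S\to[0,1]$. The answer is any number within $\varepsilon^C$ of $\langle\varphi,b^{init}\rangle$, for an arbitrary fixed constant $C>0$. All other computation is free, and the algorithm must succeed with probability at least $2/3$.

NS-LVI fits this model, since each of its measures is the image of $b^{init}$ under a kernel determined by earlier answers. An error $\eta$ in its integrals moves each threshold by $\eta$, and each regret by $O(\eta)$ per visit. For large $C$, running a fixed number of trials therefore changes the analysis only in its constants.

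**Theorem 4 (Strategy synthesis).** *Fix $m,q,\beta$. For $0<\varepsilon\le1/8$, there is a finite family of one-sided NS-POSGs with rewards in $[0,1]$ such that each strategy of $\mathsf{Ag}_1$ is $\varepsilon$-optimal in at most a fraction $\exp(-(8\varepsilon)^{-\kappa}/(8K))$ of them. Hence, in the worst case:*

- *any encoding of $\varepsilon$-optimal strategies needs $\Omega(\varepsilon^{-\kappa})$ bits;*
- *any integration algorithm that outputs one needs $\Omega(\varepsilon^{-\kappa}/\log(1/\varepsilon))$ queries.*

It is natural to ask whether $O(\varepsilon^{-\kappa})$ operations suffice for every $\beta$. For integration algorithms they do not.

**Theorem 5 (Small discount factors).** *Fix $m,q,\beta$. An integration algorithm that approximates $V^\star(b^{init})$ within $\varepsilon$, for all one-sided POSGs with these parameters, $|A_2|=2$ and rewards in $[0,1]$, needs*
$$(1/\varepsilon)^{4\kappa/(3+13\kappa)-o(1)}$$
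*queries in the worst case. The limiting exponent exceeds $\kappa$ when $\kappa<1/13$.*

## 6 Conclusions

When $K\beta^2>1$, a fully informed opponent and a continuous environment do not increase the worst-case order of the number of point-based updates, which is $\Theta(\varepsilon^{-\kappa})$. The same order describes the size of point-based bounds for every discount factor.

We have not determined the optimal number of operations for $\kappa\le2$. The gap is polylogarithmic at $\kappa=2$, and for $1/13\le\kappa<2$ we do not know whether the exponent $\kappa$ is attainable. We have not evaluated NS-LVI experimentally.

## References

1. Yan, R., Santos, G., Norman, G., Parker, D., Kwiatkowska, M.: Partially observable stochastic games with neural perception mechanisms. In: FM (2024). arXiv:2310.11566
2. Smith, T., Simmons, R.: Heuristic search value iteration for POMDPs. In: UAI (2004)
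3. Horák, K., Bošanský, B., Kovařík, V., Kiekintveld, C.: Solving zero-sum one-sided partially observable stochastic games. Artificial Intelligence 316 (2023)
4. Delage, A., Buffet, O., Dibangoye, J.S., Saffidine, A.: HSVI can solve zero-sum partially observable stochastic games. arXiv:2210.14640
5. Kaplowitz, B.G., Bohnet Zurcher, D., Agrawal, A., Jafari, T., Schroeder de Witt, C., Goldberg, P.W.: Epsilon-Nash equilibria in history-dependent SA-MDPs. arXiv:2609.18829
6. Yan, R., Santos, G., Norman, G., Parker, D., Kwiatkowska, M.: HSVI-based online minimax strategies for partially observable stochastic games with neural perception mechanisms. In: L4DC (2024)
7. Escudie, E.C., Sabatelli, M., Buffet, O., Dibangoye, J.S.: $\varepsilon$-optimally solving two-player zero-sum POSGs. arXiv:2511.11282
8. Becker, T., Sunberg, Z.: Bridging the gap between partially observable stochastic games and sparse POMDP methods. arXiv:2405.18703
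9. Koller, D., Megiddo, N., von Stengel, B.: Efficient computation of equilibria for extensive two-person games. Games and Economic Behavior 14 (1996)
10. Hart, S., Mas-Colell, A.: A simple adaptive procedure leading to correlated equilibrium. Econometrica 68 (2000)
11. Zinkevich, M., Johanson, M., Bowling, M., Piccione, C.: Regret minimization in games with incomplete information. In: NIPS (2007)
12. Johanson, M., Bard, N., Burch, N., Bowling, M.: Finding optimal abstract strategies in extensive-form games. In: AAAI (2012)
13. Zhou, Y., Ren, T., Li, J., Yan, D., Zhu, J.: Lazy-CFR: fast and near-optimal regret minimization for extensive games with imperfect information. arXiv:1810.04433
14. Bubeck, S., Munos, R.: Open loop optimistic planning. In: COLT (2010)
15. Vempala, S.S., Wang, R., Woodruff, D.P.: The communication complexity of optimization. In: SODA (2020)
16. Simchowitz, M., El Alaoui, A., Recht, B.: Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. In: STOC (2018)
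17. Chakrabarti, A., Regev, O.: An optimal lower bound on the communication complexity of gap-Hamming-distance. SIAM Journal on Computing 41 (2012)
18. Benaych-Georges, F., Knowles, A.: Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055

## A Proofs of Main Results

### Proof of Theorem 1

The dynamics are piecewise affine and the rewards are constant on finitely many intervals. Pre-images of intervals are finite unions of intervals, so Assumption 1 holds. We have $L=-4$, $U=40$ and $\Delta=44$.

Put $w(x)=1+x_1-x_2/2>0$. In local state 1, playing $a=1$ forever is optimal and yields $2+x_1$, because $w(x)+\frac12(2+x_2)=2+x_1$. The value is $0$ in local state 2. In local state 0 it is $20.9$, under either action of $\mathsf{Ag}_2$.

*The lower bound.* On local states 1 and 2, the initial member of $\Gamma$ is a constant $c\in\{-4,0\}$. Define
$$\alpha_n(x)=2+x_1-2^{-n}(2-c+x_{n+1}).$$
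Then $\alpha_0=c$ and $\alpha_{n+1}=w+\frac12\alpha_n\circ D$. Since $\alpha_1-\alpha_0=w-c/2>0$, the sequence is strictly increasing at every point.

After $n$ updates in local state 1, the restrictions of $\Gamma$ to that state are $\alpha_0,\dots,\alpha_n$ and possibly $L$. Indeed, updates elsewhere contribute only $L$. The next backup in local state 1 is
$$\sum_au(a)\big(aw+\tfrac12\alpha^{a,1}\circ D\big).$$
This is strictly below $\alpha_{n+1}$ everywhere, unless $u(1)=1$ and $\alpha^{1,1}=\alpha_n$ on local state 1. In that case it equals $\alpha_{n+1}$.

*The upper bound.* All stored values are at least $L$, by induction. If $b(E)=0$, then (2), applied to a constant minus $\Delta\mathbf 1_E$, gives
$$V_{ub}^\Upsilon(b)\ge\min_i\big(y_i+\Delta\,b_i(E)\big),\tag{3}$$
where $i$ ranges over the points with the observation of $b$. For atomless $b$, we include in $E$ the locations of the initial Dirac points. Each initial point then contributes at least $U$ to the minimum.

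*The trials.* Let $\lambda_n$ be uniform on $B_n=\{x:x_{n+1}=1\}$. We claim that a trial which starts after $n$ updates in local state 1 moves from the root to local state 1, with belief $\lambda_n$. Suppose that this holds for all earlier trials.

No update has yet been made in local state 2, so the lower bound there is $c$. The payoff in the lower stage game at the root is independent of $u$, and equals
$$\mathbb E\big[20-\tfrac9{20}x_1'+\tfrac9{20}\alpha_n(x')\big]+\tfrac c{20}=\text{const}-\tfrac9{20}\,2^{-n}\Pr[x'_{n+1}=1].$$
For non-dyadic $x$, exactly one of $x$ and $1-x$ lies in $B_n$. Hence $v^{lb}$ selects that point almost surely, and every successor belief has environment distribution $\lambda_n$.

Each earlier trial made an update in local state 1, so it started with a count smaller than $n$. The map $D$ sends $\lambda_k$ to $\lambda_{k-1}$ for $k\ge1$. It sends both $\lambda_0$ and the uniform distribution to the uniform distribution. Thus every non-initial point of local state 1 has a belief that is uniform or is $\lambda_k$ with $k<n$. Such a belief gives probability $1/2$ to the complement of $B_n$.

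By (3), the upper bound at $\lambda_n$ in local state 1 is at least $L+\Delta/2=18$. The lower bound is at most $3$ and $\varepsilon_1\le2$, so the excess is at least $13$. In local state 2, the excess is at most $U+\Delta-L=88$. Since $\frac9{10}\cdot13>\frac1{10}\cdot88$, the trial continues in local state 1. This proves the claim.

*The gap.* Local state 2 is therefore never updated. By (3), its upper bound is at least $40$ at every atomless belief. In local state 1, induction over the updates, using (2) and the action $a=1$, gives $V_{ub}^\Upsilon(b)\ge\langle2+x_1,b\rangle$.

All successors of $b^{init}$ are atomless, whatever $v$ is. Every point added at the root thus has value at least $20.9+40/20=22.9$, and (3) gives $V_{ub}^\Upsilon(b^{init})\ge22.9$. The lower bound there is at most $20.9$. The gap never falls below $2$. ∎

### Proof of Lemma 1

The data of a child of $h$ change only during $\mathit{Visit}(h)$, before lines 9 and 10. Hence, for $|h|<H$,
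$$\alpha_h=f_{u_h,\bar\alpha_h},\qquad Y_h=\max_a\Big(C_h(a)+\beta\sum_oW_{hao}\Big)\tag{4}$$
hold initially, between trials, and at the start of each visit to $h$.

(a) At depth $H$, any continuation guarantees $L$. Backward induction using (1) and (4) gives the claim, against every strategy of $\mathsf{Ag}_2$.

(b) Let $\nu_j$ and $v_j$ be the batches and greedy strategies of the visits to $h$, so that $\mu_h=\sum_j\nu_j$. If $\mu_h\neq0$, choose non-negative densities $d\nu_j/d\mu_h$ that sum to $1$ everywhere, and put
$$v_h(\cdot\mid s)=\sum_j\frac{d\nu_j}{d\mu_h}(s)\,v_j(\cdot\mid s).$$
Line 7 gives
$$C_h(a)=\langle r_{a,v_h},\mu_h\rangle,\qquad\mu_{hao}+\nu_{hao}=\mu_h^{a,v_h,o}.\tag{5}$$

Let $\mathsf{Ag}_2$ play $v_h$ when $\mathsf{Ag}_1$ has history $h$, and a fixed action where $v_h$ is undefined. Fix a strategy of $\mathsf{Ag}_1$, and let $Z_h(s)\le U$ be the expected continuation reward from $h$ and $s$.

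We show $\langle Z_h,\mu_h\rangle\le Y_h$ by backward induction. This inequality implies $\langle Z_h,\mu_h+\nu_h\rangle\le W_h$. If $\mu_h=0$, then $Y_h=0$ and it is trivial. Otherwise, by (5) and (4),
$$\langle Z_h,\mu_h\rangle\le\max_a\Big(C_h(a)+\beta\sum_o\langle Z_{hao},\mu_{hao}+\nu_{hao}\rangle\Big)\le Y_h.$$

(c) Points of value $U$ satisfy Definition 1. Consider the processed point of $h$, and let $\widehat V$ be the bound given by the points before it. These include the points of all children of $h$. A convex combination of the at most two points of $hao$ gives $\widehat V(\mu_{hao}+\nu_{hao})\le W_{hao}$. Choosing $v=v_h$ in the definition of $T$, and using (4) and (5), gives $[T\widehat V](\mu_h/\|\mu_h\|)\le Y_h/\|\mu_h\|$. ∎

### Proof of Lemma 2

*Masses.* Let $M_h=\|\mu_h\|+\|\nu_h\|$. Then $M_\varnothing=n$ and
$$\sum_oM_{hao}=\|\mu_h\|\le M_h\quad\text{for every }a.\tag{6}$$
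The total mass at depth $t$ is therefore at most $nm^t$. A batch at that depth has mass at least $\gamma^t$, so there are at most $n(m/\gamma)^t=n\rho^t$ visits at depth $t$. This proves the first claim.

Between visits to its parent, a node of depth $0<t<H$ has pending mass below $\gamma^t$. A visit to the parent adds at most the mass of the parent's batch. By induction, every batch at depth $t$ has mass at most $1+\gamma+\dots+\gamma^t\le4\gamma^t$.

*Local regret.* Fix $h$ of depth $t<H$. Let $\nu_j,u_j,g_j$ be the values used in lines 5–7 of its $j$th visit, and let $e_j=g_j-(u_j\cdot g_j)\mathbf 1$. Each $g_j(a)$ lies between $L\|\nu_j\|$ and $U\|\nu_j\|$, so $\|e_j\|_2^2\le m\Delta^2\|\nu_j\|^2$.

If $R$ is the regret vector before this visit, then $R^+$ is a multiple of $u_j$, so $R^+\cdot e_j=0$. Hence
$$\|(R+e_j)^+\|_2^2\le\|R^++e_j\|_2^2=\|R^+\|_2^2+\|e_j\|_2^2.$$
Summing over $j$ gives
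$$\max_aR_h(a)\le\Delta\Big(m\sum_j\|\nu_j\|^2\Big)^{1/2}\le2\Delta\sqrt{m\gamma^tM_h}.\tag{7}$$

*Decomposition of the gap.* Whenever a measure $\xi$ is added to $\nu_h$, record $\langle\alpha_h,\xi\rangle$, using the function $\alpha_h$ of that moment. Let $P_h$ be the sum of these numbers.

The function $\alpha_h$ does not change while a batch accumulates. By (4) and the greedy choice of $v$, its integral against the batch $\nu_j$ is $u_j\cdot g_j$. Also, line 6 uses the children's functions as they are when line 7 adds mass to them. Therefore
$$P_h=\sum_ju_j\cdot g_j+\langle\alpha_h,\nu_h\rangle,\qquad\sum_jg_j(a)=C_h(a)+\beta\sum_oP_{hao}.$$
Put $G_h=W_h-P_h$. These identities and (4) give
$$G_h=\langle U-\alpha_h,\nu_h\rangle+\max_a\Big(R_h(a)+\beta\sum_oG_{hao}\Big).$$
Since $\|\nu_h\|\le\min\{\gamma^t,M_h\}\le\sqrt{\gamma^tM_h}$, it follows from (7) that
$$G_h\le3\Delta\sqrt{m\gamma^tM_h}+\beta\max_a\sum_oG_{hao}.\tag{8}$$
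At depth $H$ we have $G_h=\Delta M_h$.

Expand (8) from the root, following a maximising action at each node. At depth $t$ this reaches at most $q^t$ nodes of positive mass. By (6), their total mass is at most $n$. The Cauchy–Schwarz inequality bounds the sum of $\sqrt{M_h}$ over them by $\sqrt{q^tn}$. Thus
$$G_\varnothing\le\Delta\beta^Hn+3\Delta\sqrt{mn}\sum_{t<H}(\beta^2q\gamma)^{t/2}.$$
Finally, $\beta^2q\gamma=K\beta^2/\rho$, $W_\varnothing=Y_\varnothing$ and $P_\varnothing\le n\ell$. ∎

### Proof of Theorem 2

*Number of visits.* Put $\zeta=K\beta^2/\rho$, $\Sigma_1=\sum_{t<H}\zeta^{t/2}$ and $\Sigma_2=\sum_{t<H}\rho^t$. Since $\Delta\beta^H\le\beta\varepsilon$, Lemma 2 shows that the algorithm stops by trial $\lceil9m\Sigma_1^2\Delta^2/((1-\beta)\varepsilon)^2\rceil$. The number of visits is therefore at most
$$N=\frac{10m}{(1-\beta)^2}\Big(\frac\Delta\varepsilon\Big)^2\Sigma_1^2\Sigma_2.$$
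The definition of $H$ gives
$$\Delta/\varepsilon\le\beta^{-(H-1)},\qquad K^{H-2}<(\Delta/\varepsilon)^\kappa.\tag{9}$$

If $K\beta^2\le1$, then $\zeta=\rho\le1$. Hence $\Sigma_1\le2\Lambda$ and $\Sigma_2\le\Lambda$, and the stated bound follows.

If $K\beta^2>1$, then $\zeta\ge\rho$ and $1<\rho\le\sqrt2$. Summing from the last term gives $\Sigma_1\le3\Lambda\zeta^{(H-1)/2}$ and $\Sigma_2\le\sqrt2\Lambda\rho^{H-1}$. Using $\zeta\rho/\beta^2=K$ and (9), we obtain
$$N\le\frac{128\,m\Lambda^3}{(1-\beta)^2}K^{H-1}\le\frac{128\,mK\Lambda^3}{(1-\beta)^2}\Big(\frac\Delta\varepsilon\Big)^\kappa.$$

*Correctness.* We have $\mu_\varnothing=nb^{init}$. By Lemma 1, $\mathsf{Ag}_1$ can guarantee $\ell$, and $\mathsf{Ag}_2$ can hold the reward to $Y_\varnothing/n\le\ell+\varepsilon$. As $\varepsilon$ and $b^{init}$ are arbitrary, the value exists; the case $\Delta=0$ is trivial. The two strategies are $\varepsilon$-optimal, and the gap at $b^{init}$ is at most $\varepsilon$.

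Let $\mathcal A$ be the set of functions obtained from the constant $L$ by finitely many backups. Each is guaranteed by a strategy, as in Lemma 1(a), and the algorithm finds an $\varepsilon$-optimal one for each belief. Hence $V^\star(b)=\sup_{\alpha\in\mathcal A}\langle\alpha,b\rangle$, and in particular $V_{lb}^\Gamma\le V^\star$. By Lemma 1(b), every point of $\Upsilon$ has $y_i\ge V^\star(b_i)$. Applying (2) to each $\alpha\in\mathcal A$ gives $V^\star\le V_{ub}^\Upsilon$.

*Size.* Fewer than $K^H$ nodes are visited, and at most $2K^H$ receive mass. There are $H+1$ initial functions. Both $\Gamma$ and $\Upsilon$ thus have at most $3K^H$ elements, and (9) completes the proof. ∎

### The tree dynamics

The remaining proofs share one construction. Let $S_E=[0,1]$ and $A_1=\{0,\dots,m-1\}$, with one local state. The percept is $\min\{\lfloor qx\rfloor,q-1\}$, which a linear classifier computes. Under action $a$, an index $o\in\{0,\dots,q-1\}$ is drawn uniformly and the environment moves to
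$$x'=\frac{2(mo+a)+x}{2K}.$$
The percept of $x'$ is $o$. Start at $x_\varnothing=1/(2K)$, and let $x_h$ be the state after history $h$. The base-$2K$ expansion of $x_h$ lists the steps of $h$ in reverse order and ends with the digit $1$. The points $x_h$ are therefore distinct and less than $1$.

### Proof of Theorem 3

Use the tree dynamics with $|A_2|=1$ and reward $\mathbf 1[x=1]$. Then $L=0$, $U=\Delta$ and $V^\star(b^{init})=0$. Let $\Upsilon$ be a list as in the statement, with $N$ points. We have $N\ge1$ because $\varepsilon<\Delta$, and all $y_i\ge0$ by induction.

Put $\theta=1-\beta$. Call a history $h$ *heavy* if $b_i(\{x_h\})>\theta$ for some $i$. At most $N/\theta$ histories are heavy. We can therefore define $e(h)\in[0,1]$ by
$$e(h)=\begin{cases}\dfrac\beta q\,\max_a\sum_oe(hao)&\text{if $h$ is heavy,}\\[4pt] 1&\text{otherwise.}\end{cases}$$
Let $\varphi_h(x)=\Delta\,e(h)(\mathbf 1[x=x_h]-\theta)$. This function is at most $U$, and its oscillation is at most $\Delta$.

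We prove by induction on $i$ that $y_i\ge\langle\varphi_h,b_i\rangle$ for all $h$. This is clear if $y_i\ge U$ or $b_i(\{x_h\})\le\theta$. Otherwise $h$ is heavy and $y_i\ge[T\widehat V^{\Upsilon_{<i}}](b_i)$. Let $a$ attain the maximum in $e(h)$. The update of $b_i$ under $(a,o)$ has mass $1/q$, of which $b_i(\{x_h\})/q$ lies at $x_{hao}$. The induction hypothesis and (2) give
$$y_i\ge\beta\sum_o\Delta\,e(hao)\,\frac{b_i(\{x_h\})-\theta}q=\langle\varphi_h,b_i\rangle.$$

Applying (2) once more yields $\varepsilon\ge\widehat V^\Upsilon(b^{init})\ge\Delta\beta\,e(\varnothing)$. Every $e(h)$ is at least $\beta$ times the average of $e$ over the $K$ children of $h$. Hence, for all $t$,
$$e(\varnothing)\ge\beta^t\Big(1-\frac N{\theta K^t}\Big).$$
Take the least $t$ with $K^t\ge N/\theta^2$. Then $\varepsilon\ge\Delta\beta^{t+2}$, that is, $K^{t+2}\ge(\Delta/\varepsilon)^\kappa$. By minimality, $N>\theta^2K^{t-1}\ge\theta^2K^{-3}(\Delta/\varepsilon)^\kappa$. ∎

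### Proof of Theorem 4

Let $t$ be the largest integer with $\beta^t\ge8\varepsilon$, so that $K^t\ge(8\varepsilon)^{-\kappa}/K$. Use the tree dynamics, and let the actions of $\mathsf{Ag}_2$ be the subsets $B\subseteq A_1$. For each map $F$ from histories of length $t$ to $A_1$, define a game by
$$r(x_h,a,B)=\begin{cases}\frac12\big(1+|B|/m-\mathbf 1[a\in B]\big)&\text{if }|h|<t,\\[2pt] \frac12\mathbf 1[a=F(h)]&\text{if }|h|=t.\end{cases}$$
All other rewards are $0$.

Fix a strategy $\sigma$ of $\mathsf{Ag}_1$. Let $d_k$ be the expected total variation distance between its stage strategy at time $k$ and the uniform one. Let $P$ be the distribution of its history at time $t$, and put $c=\frac12\sum_{k<t}\beta^k$. Minimising over $B$ at each history shows that $\sigma$ guarantees exactly
$$c-\tfrac12\sum_{k<t}\beta^kd_k+\tfrac12\beta^t\,\mathbb E_{h\sim P}\,\sigma(F(h)\mid h).$$
The value is $c+\beta^t/2$, attained by playing uniformly and then following $F$.

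A step-by-step coupling shows that $P$ is within $\sum_{k<t}d_k$ of the uniform distribution in total variation. Since $\beta^k\ge\beta^t$, the guarantee of $\sigma$ is at most
$$c+\tfrac12\beta^t\,\bar\sigma(F),\qquad\text{where }\ \bar\sigma(F)=K^{-t}\sum_{|h|=t}\sigma(F(h)\mid h).$$
An $\varepsilon$-optimal strategy must therefore have $\bar\sigma(F)\ge3/4$.

For uniformly random $F$, the number $\bar\sigma(F)$ is an average of $K^t$ independent $[0,1]$-valued variables of mean $1/m\le1/2$. By Hoeffding's inequality, it reaches $3/4$ with probability at most $\exp(-K^t/8)$. This proves the first claim and the bound on encodings.

For the bound on queries, store $F$ in a constant, unobserved coordinate of the environment. The games then differ only in their initial beliefs. Round all answers to multiples of $\varepsilon^C$. For fixed random choices, an algorithm with $N$ queries has at most $(\varepsilon^{-C}+2)^N$ outputs. Some fixed choices succeed for at least two thirds of the maps $F$. Hence $(\varepsilon^{-C}+2)^N\ge\frac23\exp(K^t/8)$. ∎

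### Proof of Theorem 5

We use two published results.

- **Gap-Hamming bound** [17]. Alice and Bob hold $\xi,\xi'\in\{\pm1\}^k$ with $|\xi\cdot\xi'|\ge\sqrt k$. Finding the sign of $\xi\cdot\xi'$, with public randomness and any fixed error probability below $1/2$, needs $\Omega(k)$ bits of communication.
- **Local semicircle law** [18, Theorem 2.6]. Let $W$ be a symmetric $p\times p$ matrix whose upper-triangular entries are independent and centred, with variance $1/p$ and absolute value $O(p^{-1/2})$. Fix $\tau>0$. Let $z=E+i\eta$ with $|E|\le1/\tau$ and $p^{-1+\tau}\le\eta\le1/\tau$. With probability $1-o(1)$,
$$\big|(W-z)^{-1}_{11}-m_{sc}(z)\big|\le p^\tau\Big(\sqrt{\frac{\operatorname{Im}m_{sc}(z)}{p\eta}}+\frac1{p\eta}\Big).$$

Here $m_{sc}(z)=(-z+\sqrt{z^2-4})/2$, with the branch that has positive imaginary part. For bounded $z$, its imaginary part is $O(\sqrt\eta)$ if $E\ge2$, and $\Omega(\sqrt{2-E})$ if $0\le E\le2$.

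*The game.* Let $t$ be the largest integer with $\varepsilon\le\beta^tK^{-13t/3}$. Put $d=K^t$ and $p=\lfloor d/4\rfloor$. Extend the tree dynamics by two components that $\mathsf{Ag}_1$ does not observe. The first is a constant vector $(g_0,g)\in[-3,3]^{1+d}$, with $g$ indexed by the histories of length $t$. The second is a sign $\varsigma$, which $\mathsf{Ag}_2$ sets at the first step.

Let $\chi(0)=1$, $\chi(1)=-1$, and $\chi(a)=0$ otherwise. At $x_h$ with $|h|=t$, the reward is $\frac12+\varsigma(g_0+g_h\chi(a))/12$. All other rewards are $0$.

For a strategy $\sigma$ of $\mathsf{Ag}_1$, put $w_h=\Pr[h]\sum_a\sigma(a\mid h)\chi(a)$. The history is independent of the unobserved components, so $\sigma$ guarantees
$$\beta^t\Big(\tfrac12-\tfrac1{12}\,\mathbb E\,|g_0+g\cdot w|\Big).\tag{10}$$
Every $w$ with $\|w\|_\infty\le1/d$ is attainable, by playing uniformly before time $t$.

*The matrices.* Fix a small $\tau>0$, and take a gap-Hamming instance with $k=\lfloor p^{4/3-12\tau}\rfloor$. For each $1\le i\le j\le p$, draw a uniform index $I$ and a uniform sign $e$, publicly and independently. Alice and Bob form symmetric matrices with
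$$A_{ij}=\frac{2e\xi_I}{\sqrt{5p}},\qquad B_{ij}=\frac{e\xi'_I}{\sqrt{5p}}.$$
The entries of $A+B$ have variance $\omega^2/p$, where $\omega^2=1+4\,\xi\cdot\xi'/(5k)\in[1/5,9/5]$.

Let $z=2+ip^{-2/3}$, $G=(A+B-z)^{-1}$ and $J=\operatorname{Im}m_{sc}(z/\omega)$. Apply the local law to $(A+B)/\omega$ at $z/\omega$, followed by the inequality of arithmetic and geometric means. With probability $1-o(1)$,
$$|\omega\operatorname{Im}G_{11}-J|\le J/2+O(p^{2\tau-1/3}).$$
If $\xi\cdot\xi'<0$, then $2/\omega>2$ and $J=O(p^{-1/3})$. If $\xi\cdot\xi'>0$, then $2-2/\omega=\Omega(k^{-1/2})$ and $J=\Omega(p^{3\tau-1/3})$. For large $p$, an estimate of $\operatorname{Im}G_{11}$ with error $O(p^{-1/3})$ therefore reveals the sign.

*The initial belief.* Identify $4p$ coordinates of $w$ with the real and imaginary parts of two vectors $y,y'\in\mathbb C^p$. Consider the following $4p+1$ real affine forms in $w$, where $\mathbf e_1$ is the first unit vector:

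- the real and imaginary parts of the entries of $Ay-y'$, known to Alice;
- those of $(B-z)y+y'-d^{-2}\mathbf e_1$, known to Bob;
- the form $(1+\operatorname{Im}y_1)/p$, assigned to Bob.

All coefficients lie in $[-3,3]$. Let $b^{init}$ choose $(g_0,g)$ uniformly among their coefficient vectors.

The first $4p$ forms vanish at $y=y^*:=d^{-2}G\mathbf e_1$ and $y'=Ay^*$. This point is attainable, since $\|G\|\le p^{2/3}\le p$ and the rows of $A$ have Euclidean norm below $1$. At any point, the sum of the absolute values of these $4p$ forms is at least
$$\|(A+B-z)y-d^{-2}\mathbf e_1\|_2\ge|y_1-y_1^*|/p.$$
Hence the sum of the absolute values of all $4p+1$ forms has minimum $(1+\operatorname{Im}y_1^*)/p$. By (10),
$$V^\star(b^{init})=\beta^t\Big(\frac12-\frac{1+d^{-2}\operatorname{Im}G_{11}}{12p(4p+1)}\Big).$$
Since $\varepsilon\le\beta^td^{-13/3}$, an $\varepsilon$-approximation of the value determines $\operatorname{Im}G_{11}$ within $O(p^{-1/3})$.

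*The simulation.* Alice and Bob can answer a query by exchanging their contributions to the integral, each rounded to $O(\log(1/\varepsilon))$ bits. An algorithm with $N$ queries thus solves the gap-Hamming instance with $O(N\log(1/\varepsilon))$ bits and error at most $1/3+o(1)$. It follows that
$$N=\Omega\big(d^{4/3-12\tau}/\log(1/\varepsilon)\big).$$
Finally, $\beta^t=d^{-1/\kappa}$, so $d=\Theta(\varepsilon^{-3\kappa/(3+13\kappa)})$. As $\tau>0$ was arbitrary, the theorem follows. ∎
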